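\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\parindent=0pt
\parskip=3pt

\title[A short proof of observability for 1D Schr\"odinger equations]
{A short proof of quantitative observability for one-dimensional Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Su--Sun--Yuan that the Schr\"odinger equation on $\R$ with a bounded real potential is observable from any thick set in any time $T$, at a cost of at most $Ce^{C/T^{2}}$. The proof combines an elementary ODE estimate with Jensen's inequality in complex time. It requires no propagation of smallness for elliptic equations, spectral inequality, observability of the heat or wave equation, or FBI transformation, and it yields a smaller cost.
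\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $V$ be a bounded real function on $\R$. We study the Schr\"odinger equation
\begin{equation}\label{equ:LS}
i\partial_{t}u-\partial_{x}^{2}u+V(x)u=0,\quad u_{|t=0}=u_{0}\in L^{2}(\R).
\end{equation}
The observability problem is to bound the mass of $u_{0}$ by the mass that $u$ leaves on a set $\Omega$ during a time $T$, and to estimate the constant, called the cost, as $T\to0$. The relevant sets are the following.

\begin{definition}
Given $L>0$ and $\zeta\in(0,1)$, a measurable set $\Omega\subset\R$ is called $(L,\zeta)$-thick if $|\Omega\cap I|\ge\zeta L$ for every interval $I$ of length $L$.
\end{definition}

The purpose of this note is to give a simple proof of the next theorem, which is due to Su--Sun--Yuan~\cite[Theorem 1.2]{SSY}.

\begin{theorem}\label{thm:main}
Suppose that $\Omega$ is $(L,\zeta)$-thick and that $V\in L^{\infty}(\R)$ is real-valued. There is a constant $C=C(\|V\|_{L^\infty},L,\zeta)>0$ such that every solution of~\eqref{equ:LS} satisfies
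\begin{equation}\label{est:main}
\|u_{0}\|_{L^{2}(\R)}^{2}\le Ce^{\frac{C}{T^{2}}}\int_{0}^{T}\|u(t)\|_{L^{2}(\Omega)}^{2}\dd t,\quad\text{for all } T>0.
\end{equation}
\end{theorem}

\begin{remark}
In~\cite{SSY} the theorem is proved for continuous $V$, and an approximation argument is sketched for $V\in L^{\infty}$. Continuity plays no role here. For $T\le1$, our proof gives the smaller cost $(C/T)^{C/T}$. Appendix~\ref{App}, which is not needed for Theorem~\ref{thm:main}, improves this to the optimal order $Ce^{C/T}$.
\end{remark}

\subsection{Previous results}
For $V=0$, thickness is equivalent to observability in some time, by Huang--Wang--Wang~\cite{HWW} and Martin--Pravda-Starov~\cite{MPS}. The corresponding resolvent estimate was obtained by Green~\cite{Gr} from the Logvinenko--Sereda theorem.

The proof of Theorem~\ref{thm:main} in~\cite{SSY} uses a resolvent estimate for the high frequencies. Most of the work concerns the low frequencies. A propagation of smallness theorem for planar elliptic equations, based on quasiconformal mappings, gives a spectral inequality. This gives observability of the heat equation, which is carried over to~\eqref{equ:LS} by an FBI transformation, following Phung~\cite{Ph}. Green--Kleinhenz~\cite{GK} have since given an abstract passage from decaying resolvent estimates to observability in any time. In the presence of a potential, they obtain the low-frequency hypothesis from observability of the heat equation. Chen--Liu--Liu~\cite{CLL} and Wang~\cite{Wa} treat certain unbounded potentials by compactness and unique continuation.

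Miller~\cite[Theorem 3.1]{Mi} showed that exact controllability of an abstract wave equation implies that of the associated Schr\"odinger equation at cost $e^{C/T}$. His proof transmutes the controls, and relies on the cost of boundary control on a segment, a result on nonharmonic Fourier series. Once Lemma~\ref{le:resolvent} below is known, this offers another route to Theorem~\ref{thm:main} and to the rate in Appendix~\ref{App}. The argument given here is more direct.

\subsection{Comments on the proof}
Write $H=-\partial_{x}^{2}+V$, shifted so as to be positive. The proof rests on two observations.

First, the resolvent estimate holds at \emph{all} energies, by Gr\"onwall's inequality and the mean value theorem. The idea of proving it by an ODE argument on each interval of length $L$ comes from~\cite[Section 4]{SSY}, where it is used at high energy; see also~\cite[Lemma 3.4]{CLL}. The Plancherel argument of Burq--Zworski~\cite{BZ} and Miller~\cite[Section 5]{Mi} then gives observability up to the remainder $T^{-2}\|H^{-1/2}u_{0}\|^{2}$.

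Second, this weak estimate is enough to remove its own remainder. The solution $u(z)=e^{izH}u_{0}$ is bounded and holomorphic for $\im z>0$. If the remainder is not small, we apply the weak estimate again on a well-chosen line $\im z=s_{0}$, and find a complex time $z_{0}$ at which $u$ is not small on $\Omega$. The Poisson kernel at $z_{0}$ is bounded below on $[0,T]$ uniformly in $T$, so Jensen's inequality prevents $u$ from being too small on $[0,T]\times\Omega$. The qualitative principle is classical: when the energy is bounded below, an observation that vanishes on a time interval vanishes for all time (see Hegerfeldt~\cite{He}). What we add is the choice of $z_{0}$, which turns this principle into an observability inequality.

Section~\ref{SS:Nota} fixes the notation. The two observations are carried out in Sections~\ref{SS:RESO} and~\ref{SS:MAIN}, respectively.

\section{Notation and conventions}\label{SS:Nota}
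We write $\|\cdot\|$ and $\|\cdot\|_{\Omega}$ for the norms of $L^{2}(\R)$ and $L^{2}(\Omega)$. The set $\Omega$ is always $(L,\zeta)$-thick, and all constants depend only on $\|V\|_{L^\infty}$, $L$ and $\zeta$.

Adding a real constant to $V$ does not change $|u|$, so we assume $V\ge2$. Then $H=-\partial_{x}^{2}+V$ is self-adjoint on the domain $H^{2}(\R)$, and $H\ge2$. By the spectral theorem, the solution of~\eqref{equ:LS} extends to
\[
u(z)=e^{izH}u_{0},\quad \im z\ge0.
\]
This $L^{2}$-valued function is continuous, is holomorphic for $\im z>0$, and satisfies $\|u(t+is)\|=\|e^{-sH}u_{0}\|\le\|u_{0}\|$. The spectral theorem also gives
\begin{equation}\label{equ:heat}
\|H^{-1/2}f\|^{2}=2\int_{0}^{\infty}\|e^{-sH}f\|^{2}\dd s,\quad f\in L^{2}(\R).
\end{equation}

We use Jensen's inequality for the half-plane (see~\cite[Section II.4]{Ga}). If $F$ is continuous for $\im z\ge0$, holomorphic for $\im z>0$, and $|F|\le1$, then
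\begin{equation}\label{est:Jensen}
\log|F(z_{0})|\le\frac{1}{\pi}\int_{\R}\frac{\im z_{0}}{|t-z_{0}|^{2}}\log|F(t)|\dd t,\quad \im z_{0}>0.
\end{equation}
This is the sub-mean value inequality for $\log|F|$, after the half-plane is mapped onto the unit disk with $z_{0}$ sent to $0$. Fatou's lemma allows the radius to tend to $1$.

\section{Resolvent estimate}\label{SS:RESO}

\begin{lemma}\label{le:resolvent}
There is $C>0$ such that, for all $\lambda\in\R$ and $f\in H^{2}(\R)$,
\begin{equation}\label{est:res}
\|f\|^{2}\le C\|f\|_{\Omega}^{2}+C\|H^{-1/2}(H-\lambda)f\|^{2}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} An ODE estimate. We claim that, for all $k\ge1$,
\begin{equation}\label{est:ode}
\|f\|^{2}\le C\|f\|_{\Omega}^{2}+Ck^{-2}\|g\|^{2},\quad\text{where } g=(H-k^{2})f.
\end{equation}
Since $V$ is real, we may assume that $f$ is real. Fix a closed interval $I$ of length $L$, and set
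\[
Z=f-\frac{i}{k}f',\quad M=\max_{I}|Z|,\quad B=e^{L\|V\|_{L^\infty}}.
\]
Then $|f|\le |Z|$, $|f'|\le k|Z|$ and $Z'=ikZ-\frac{i}{k}(Vf-g)$. Gr\"onwall's inequality applied to $e^{-ikx}Z$ gives
\begin{equation}\label{est:Gron}
M\le B|Z(y)|+B\sqrt{L}\,k^{-1}\|g\|_{L^{2}(I)},\quad\text{for every } y\in I.
\end{equation}

To choose $y$, let $m=(2/(\zeta L))^{1/2}\|f\|_{L^{2}(\Omega\cap I)}$. By thickness and Chebyshev's inequality, the compact set $E=\{x\in I:|f(x)|\le m\}$ has measure at least $\zeta L/2$. Cut $I$ into $\lceil 2BLk\rceil$ closed intervals of equal length $h$, so that
\[
2B\le (kh)^{-1}\le 2B+L^{-1}.
\]
One of these intervals meets $E$ in measure at least $\zeta h/2$. Hence there are $a,b\in E$ with $\zeta h/2\le b-a\le h$. By the mean value theorem, some $y\in(a,b)$ satisfies
\[
\frac{|f'(y)|}{k}\le\frac{4m}{\zeta kh}\le Cm.
\]
At this point we also have $|f(y)|\le|f(a)|+hkM\le m+M/(2B)$. Therefore $|Z(y)|\le Cm+M/(2B)$, and~\eqref{est:Gron} gives $M\le Cm+Ck^{-1}\|g\|_{L^{2}(I)}$. It follows that
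\[
\|f\|_{L^{2}(I)}^{2}\le LM^{2}\le C\|f\|_{L^{2}(\Omega\cap I)}^{2}+Ck^{-2}\|g\|_{L^{2}(I)}^{2}.
\]
Summing over the intervals $I=[jL,(j+1)L]$, $j\in\mathbb{Z}$, proves~\eqref{est:ode}.

\textbf{Step 2.} Conclusion. Let $\rho=\|H^{-1/2}(H-\lambda)f\|$ and $f_{1}=\mathbf{1}_{\{H\le2\lambda\}}f$. Since $\mu^{-1/2}(\mu-\lambda)\ge1/2$ for $\mu\ge\max(2,2\lambda)$, we have $\|f-f_{1}\|\le2\rho$. If $\lambda<1$, then $f_{1}=0$ and we are done. If $\lambda\ge1$, we apply~\eqref{est:ode} to $f_{1}$ with $k^{2}=\lambda$, and conclude from
\[
\|f_{1}\|_{\Omega}\le\|f\|_{\Omega}+2\rho\quad\text{and}\quad\|(H-\lambda)f_{1}\|^{2}\le2\lambda\rho^{2}.\qedhere
\]
\end{proof}

The usual Fourier transform in time turns~\eqref{est:res} into a weak observability estimate.

\begin{corollary}\label{coro:weak}
There is $A\ge1$ such that, for all $T>0$ and $f\in L^{2}(\R)$,
\begin{equation}\label{est:weak}
\|f\|^{2}\le\frac{A}{T}\int_{0}^{T}\|e^{itH}f\|_{\Omega}^{2}\dd t+\frac{A}{T^{2}}\|H^{-1/2}f\|^{2}.
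\end{equation}
\end{corollary}

\begin{proof}
By density, we may take $f\in H^{2}(\R)$. Let $\chi(t)=\sin(\pi t/T)$ and
\[
W(\lambda)=\int_{0}^{T}e^{-i\lambda t}\chi(t)e^{itH}f\dd t.
\]
Integrating by parts,
\[
(H-\lambda)W(\lambda)=i\int_{0}^{T}e^{-i\lambda t}\chi'(t)e^{itH}f\dd t.
\]
Apply~\eqref{est:res} to $W(\lambda)$ and integrate over $\lambda\in\R$. Plancherel's theorem and the unitarity of $e^{itH}$ give
\[
\frac{T}{2}\|f\|^{2}\le C\int_{0}^{T}\|e^{itH}f\|_{\Omega}^{2}\dd t+\frac{C\pi^{2}}{2T}\|H^{-1/2}f\|^{2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{SS:MAIN}
From now on, $A$ denotes the constant in~\eqref{est:weak}. We measure the remainder by the Besov-type norm
\[
Q(f)=\sup_{s>0}s\|e^{-sH}f\|.
\]
Indeed,~\eqref{equ:heat} gives
\begin{equation}\label{est:inter}
\|H^{-1/2}f\|^{2}\le2\int_{0}^{\infty}\min\big(\|f\|^{2},s^{-2}Q(f)^{2}\big)\dd s=4\|f\|Q(f).
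\end{equation}
The key point is that $Q(u_{0})$ is observed on $\Omega$ at a single complex time, lying in a fixed disk tangent to the real axis at $0$.

\begin{proposition}\label{prop:key}
For every $u_{0}\ne0$ there is $z_{0}=t_{0}+is_{0}$ such that
\[
0<s_{0}\le1,\quad|z_{0}|^{2}\le5As_{0}\quad\text{and}\quad s_{0}\|u(z_{0})\|_{\Omega}\ge\frac{Q(u_{0})}{\sqrt{2A}}.
\]
\end{proposition}

\begin{proof}
For $\mu\ge1$, the function $s\mapsto se^{-s\mu}$ decreases on $[1,\infty)$. Hence the supremum $Q=Q(u_{0})$ is attained at some $s_{0}\in(0,1]$. Let $v=e^{-s_{0}H}u_{0}$, so that $Q=s_{0}\|v\|$. By~\eqref{equ:heat},
\[
\|H^{-1/2}v\|^{2}=2\int_{s_{0}}^{\infty}\|e^{-sH}u_{0}\|^{2}\dd s\le2\int_{s_{0}}^{\infty}\frac{Q^{2}}{s^{2}}\dd s=2s_{0}\|v\|^{2}.
\]
Apply~\eqref{est:weak} to $v$ with the time $2\sqrt{As_{0}}$. The remainder is at most $\|v\|^{2}/2$, so some $t_{0}\in[0,2\sqrt{As_{0}}]$ satisfies $\|e^{it_{0}H}v\|_{\Omega}^{2}\ge\|v\|^{2}/(2A)$. Finally, $e^{it_{0}H}v=u(z_{0})$ and $|z_{0}|^{2}\le4As_{0}+s_{0}^{2}\le5As_{0}$.
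\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $0<T\le1$ and $\|u_{0}\|=1$, and set
\[
D=\frac{1}{T}\int_{0}^{T}\|u(t)\|_{\Omega}^{2}\dd t,\quad K=8A\sqrt{2A}.
\]
We claim that
\begin{equation}\label{est:D}
D\ge(T^{2}/K)^{20K/T}.
\end{equation}
This is clear if $D\ge1/(2A)$, so assume $D<1/(2A)$. Then~\eqref{est:weak} and~\eqref{est:inter} give $Q(u_{0})\ge T^{2}/(8A)$, and the point $z_{0}$ of Proposition~\ref{prop:key} satisfies $s_{0}\|u(z_{0})\|_{\Omega}\ge T^{2}/K$. Both factors are at most $1$, so
\[
s_{0}\ge T^{2}/K\quad\text{and}\quad\|u(z_{0})\|_{\Omega}\ge T^{2}/K.
\]
For $t\in[0,T]$ we deduce that $|t-z_{0}|^{2}\le2T^{2}+2|z_{0}|^{2}\le(2K+10A)s_{0}\le3Ks_{0}$. Thus the kernel $s_{0}/(\pi|t-z_{0}|^{2})$ in~\eqref{est:Jensen} is at least $1/(10K)$ on $[0,T]$.

Consider the holomorphic function
\begin{equation}\label{def:F}
F(z)=\frac{1}{\|u(z_{0})\|_{\Omega}}\int_{\Omega}u(z,x)\overline{u(z_{0},x)}\dd x.
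\end{equation}
It satisfies $|F(z)|\le\|u(z)\|_{\Omega}\le1$ and $F(z_{0})=\|u(z_{0})\|_{\Omega}$. Since $\log|F|\le0$, we may discard the part of the integral in~\eqref{est:Jensen} outside $[0,T]$. By concavity of the logarithm,
\[
2\log\frac{T^{2}}{K}\le\log|F(z_{0})|^{2}\le\frac{1}{10K}\int_{0}^{T}\log|F(t)|^{2}\dd t\le\frac{T}{10K}\log D,
\]
which is~\eqref{est:D}.

By homogeneity, every $u_{0}\in L^{2}(\R)$ therefore satisfies, with $C=41K$,
\[
\|u_{0}\|^{2}\le\left(\frac{C}{T}\right)^{C/T}\int_{0}^{T}\|u(t)\|_{\Omega}^{2}\dd t,\quad 0<T\le1.
\]
As $(C/T)^{C/T}\le e^{C^{2}/T^{2}}$, this proves~\eqref{est:main} for $T\le1$. For $T>1$, it follows from the case $T=1$ after enlarging $C$.
\end{proof}

\appendix
\section{The optimal order of the cost}\label{App}
The cost obtained above is $\exp(O(T^{-1}\log T^{-1}))$. The logarithm disappears if the bound $\|u(z)\|\le\|u_{0}\|$ is replaced by $\|u(z)\|\le Q(u_{0})/\im z$, which is attained up to a constant at $z_{0}$.

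\begin{proposition}\label{prop:sharp}
In~\eqref{est:main}, the factor $Ce^{C/T^{2}}$ may be replaced by $Ce^{C/T}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Maximum principle. We claim that, for $0<T\le1$ and all $u_{0}$,
\begin{equation}\label{est:Q}
Q(u_{0})\le e^{C/T}\max_{|t|\le T}\|u(t)\|_{\Omega}.
\end{equation}
Let $u_{0}\ne0$ and $Q=Q(u_{0})$. Take $z_{0}$ from Proposition~\ref{prop:key} and $F$ from~\eqref{def:F}. Then $|F(z)|\im z\le Q$ for $\im z>0$, and $|F(z_{0})|\im z_{0}\ge Q/\sqrt{2A}$.

For $\im z>0$, let $\ell(z)=\log\frac{z-T}{z+T}$, with $\theta(z)=\im\ell(z)\in(0,\pi)$. Thus $\theta(z)$ is the angle under which $[-T,T]$ is seen from $z$, and
\[
|z^{2}-T^{2}|e^{i\theta(z)}=(z-T)(\bar z+T)=|z|^{2}-T^{2}+2iT\im z.
\]
In particular, $\theta_{0}=\theta(z_{0})$ satisfies $\cot\theta_{0}\le5A/(2T)$, so that $\theta_{0}\ge T/(5A)$. Define $N>0$ by $e^{N\theta_{0}/2}=3\sqrt{2A}$; then $N\le C/T$. The function
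\[
G(z)=(z^{2}-T^{2})e^{-iN\ell(z)}F(z)\quad\text{satisfies}\quad|G(z)|=\frac{2Te^{N\theta(z)}}{\sin\theta(z)}|F(z)|\im z.
\]
The region $\{\im z>0,\ \theta(z)>\theta_{0}/2\}$ contains $z_{0}$, and is bounded by $[-T,T]$ and a circular arc. The function $G$ is continuous on its closure, with $G(\pm T)=0$. On the arc, using $\sin\theta_{0}\le2\sin(\theta_{0}/2)$,
\[
|G|\le\frac{4TQe^{N\theta_{0}/2}}{\sin\theta_{0}},\quad\text{whereas}\quad|G(z_{0})|\ge\frac{6TQe^{N\theta_{0}/2}}{\sin\theta_{0}}.
\]
So the maximum of $|G|$ is attained on $[-T,T]$, and~\eqref{est:Q} follows from
\[
6TQ\le|G(z_{0})|\le T^{2}e^{\pi N}\max_{|t|\le T}\|u(t)\|_{\Omega}.
\]

\textbf{Step 2.} Conclusion. Let $0<T\le1$ and
\[
h=\frac{T^{2}}{8A},\quad w=\frac{1}{h}\int_{0}^{h}u(r)\dd r,\quad J=\int_{-T}^{2T}\|u(t)\|_{\Omega}^{2}\dd t.
\]
Since $se^{-s\mu}|1-e^{ir\mu}|\le r$ for $r,s,\mu\ge0$, we have $Q(u_{0}-w)\le h\|u_{0}\|$. By Cauchy--Schwarz, $\|e^{itH}w\|_{\Omega}^{2}\le J/h$ for $|t|\le T$. Applying~\eqref{est:Q} to $w$, we find $Q(u_{0})\le h\|u_{0}\|+e^{C/T}(J/h)^{1/2}$. Then~\eqref{est:weak} and~\eqref{est:inter} give
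\[
\|u_{0}\|^{2}\le\frac{A}{T}J+\frac{1}{2h}\|u_{0}\|Q(u_{0})\le\frac{A}{T}J+\frac{1}{2}\|u_{0}\|^{2}+\frac{e^{C/T}}{2h^{3/2}}\|u_{0}\|J^{1/2}.
\]
Hence $\|u_{0}\|^{2}\le Ce^{C/T}J$, with a larger $C$. By translation in time and conservation of mass, this proves the result for all observation times up to $3$. Larger times follow by monotonicity.
\end{proof}

\begin{remark}
This order cannot be improved in general. For the equation~\eqref{equ:LS} with $V=0$ and $u_{0}=e^{-x^{2}/(2T)}$, the explicit solution satisfies $|u(t,x)|^{2}\le e^{-x^{2}/(5T)}$ for $0\le t\le T$, while $\|u_{0}\|^{2}=\sqrt{\pi T}$. If $\Omega$ avoids a neighborhood of $0$, the cost is therefore at least $e^{c/T}$ for some $c>0$ and all small $T$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BZ} N.~Burq and M.~Zworski, Geometric control in the presence of a black box, \emph{J. Amer. Math. Soc.} 17 (2004), 443--471.

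\bibitem{CLL} L.~Chen, H.~Liu and H.~Liu, Observable sets for the Schr\"odinger equation with potential $|x|$, arXiv:2610.09850.

\bibitem{Ga} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Graduate Texts in Mathematics 236, Springer, 2007.

\bibitem{Gr} W.~Green, On the energy decay rate of the fractional wave equation on $\R$ with relatively dense damping, \emph{Proc. Amer. Math. Soc.} 148 (2020), 4745--4753.

\bibitem{GK} W.~Green and P.~Kleinhenz, Observability of Schr\"odinger equations in Euclidean space, arXiv:2604.11695.

\bibitem{He} G.~C.~Hegerfeldt, Causality problems for Fermi's two-atom system, \emph{Phys. Rev. Lett.} 72 (1994), 596--599.

\bibitem{HWW} S.~Huang, G.~Wang and M.~Wang, Observable sets, potentials and Schr\"odinger equations, \emph{Comm. Math. Phys.} 395 (2022), 1297--1343.

\bibitem{MPS} J.~Martin and K.~Pravda-Starov, Geometric conditions for the exact controllability of fractional free and harmonic Schr\"odinger equations, \emph{J. Evol. Equ.} 21 (2021), 1059--1087.

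\bibitem{Mi} L.~Miller, Controllability cost of conservative systems: resolvent condition and transmutation, \emph{J. Funct. Anal.} 218 (2005), 425--444.

\bibitem{Ph} K.-D.~Phung, Observability and control of Schr\"odinger equations, \emph{SIAM J. Control Optim.} 40 (2001), 211--230.

\bibitem{SSY} P.~Su, C.~Sun and X.~Yuan, Quantitative observability for one-dimensional Schr\"odinger equations with potentials, \emph{J. Funct. Anal.} 288 (2025); arXiv:2309.00963.

\bibitem{Wa} Y.~Wang, Observable sets for one-dimensional Schr\"odinger equations with subquadratic power potentials, arXiv:2611.32222.

\end{thebibliography}

\end{document}
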